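\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator*{\Prob}{\mathbb{P}}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vc}{\textsc{vertex cover}}
\newcommand{\is}{\textsc{independent set}}

\title{\bfseries High Girth Defeats Every Small Linear Program\\ for Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

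\begin{document}
\maketitle

\begin{abstract}
Bazzi, Fiorini, Pokutta and Svensson proved that linear programming (LP) relaxations need super-polynomially many inequalities to approximate vertex cover within a factor $2-\eps$, or independent set within a constant factor. Their proof combines Sherali-Adams gaps for unique games, a long code test analyzed through the invariance principle, and a general theorem that transfers Sherali-Adams gaps to arbitrary LPs.

We give a short proof from first principles that needs none of these results. The hard graph is a union of copies of one graph of large girth, and the analysis consists of a union bound over paths, a moment computation and LP duality. The proof directly yields the size bound $2^{N^{\delta}}$ on $N$-vertex graphs, and it extends to the factor $q-\eps$ for $q$-uniform hypergraphs.
\end{abstract}

{\small\textbf{Keywords:} Extended formulations, Girth, Independent set, Linear programming, Vertex cover.}

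\section{Introduction}

This paper gives an elementary proof of the optimal LP-inapproximability of \vc. In this problem a graph $G$ comes with nonnegative costs $c_v$ on its vertices, and we look for a cheapest vertex set that meets all edges. The complements of such sets are the independent sets, and \is{} asks for one of largest total weight.

The textbook relaxation
\[
\min\Big\{\sum_{v} c_v\xi_v \;\Big|\; \xi_u+\xi_v\ge 1 \text{ for all } uv\in E(G),\ \xi\ge 0\Big\}
\]
is off by a factor of at most $2$. One may hope to do better with further variables and inequalities tailored to $G$. Bazzi, Fiorini, Pokutta and Svensson~\cite{BFPS} showed that polynomially many inequalities never suffice for this.

Their proof is a chain of substantial results. It starts from the Sherali-Adams gap for unique games of Charikar, Makarychev and Makarychev~\cite{CMM}. It then applies the one free bit test of Bansal and Khot~\cite{BK}, whose soundness rests on the ``It Ain't Over Till It's Over'' theorem~\cite{MOO}. The theorem of Chan, Lee, Raghavendra and Steurer~\cite{CLRS} extends the resulting gap to general LPs, and a reduction in the framework of~\cite{BPZ} finally reaches \vc. We replace the entire chain by a direct argument.

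\subsection*{Contribution}

We work in the model of~\cite{BFPS}. An \emph{LP relaxation} of \vc{} on $G$ consists of
\begin{itemize}
\item a system $A\xi\ge b$ in any number of variables;
\item a point $\xi^U$ satisfying the system, for each vertex cover $U$;
\item an affine function $f_c$ for each cost vector $c\ge0$, with $f_c(\xi^U)=\sum_{v\in U}c_v$ for all vertex covers $U$.
\end{itemize}
Its \emph{size} is the number of inequalities. Let $\LP(c):=\min\{f_c(\xi)\mid A\xi\ge b\}$ and let $\OPT(c)$ be the true optimum. The \emph{integrality gap} is the least $\rho$ such that $\OPT(c)\le\rho\LP(c)$ for all $c$, and is infinite if there is no such $\rho$. For \is{} we use independent sets, maximize, and require $\LP(c)\le\rho\OPT(c)$.

We give a new proof of the following result.

\begin{theorem}[{\cite[Theorem 1.1]{BFPS}}]\label{thm:bfps}
There is a sequence of graphs, with number of vertices $N$ tending to infinity, on which all LP relaxations of size $N^{o(\log N/\log\log N)}$ have integrality gap \textup{(i)} $2-o(1)$ for \vc{} and \textup{(ii)} $\omega(1)$ for \is.
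\end{theorem}

What we actually prove is stronger (Main Theorem~\ref{thm:main}). The factors $2-\eta$ and $1/\eta$ both require size above $2^{N^{\delta}}$ for some $\delta=\delta(\eta)>0$, already for $0/1$ costs. There are three steps.
\begin{enumerate}
\item Take a graph $H$ of bounded degree and logarithmic girth that has no large independent set. Girth alone implies that $H$ looks almost bipartite to polynomially many Sherali-Adams rounds. Locally, it therefore seems to have an independent set containing nearly half of its vertices.
\item Glue many copies of $H$ into a host graph $G$. The cost vectors are the indicators of the copies.
\item Show that any one inequality can refute the local solution on only a tiny fraction of the copies. In a small LP some copy escapes all the inequalities, and this copy has a large gap.
\end{enumerate}
Apart from elementary probability and Fourier expansion on the cube, we use two outside facts: LP duality, and the formula for the probability that two Gaussians have the same sign.

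\subsection*{Related work}

Lower bounds for general LPs go back to Yannakakis~\cite{Yan}. Graphs of large girth were used against LP relaxations of \vc{} by Arora, Bollob\'as, Lov\'asz and Tourlakis~\cite{ABLT}, and against Sherali-Adams relaxations of \textsc{max cut} by de la Vega and Kenyon-Mathieu~\cite{VK}. Our first step follows the plan of~\cite{CMM}, where Sherali-Adams gaps for both problems are proved. The truncated distance matrix, the random cutting of a subgraph into trees, and the Gaussian rounding all come from that work. There the cutting uses the path decomposability of small subgraphs of a sparse random graph. We observe that independent edge deletion and one union bound are enough.

The host graph is a relative of the FGLSS graph~\cite{FGLSS} used in~\cite{BPZ,BFPS}. The constraint ``$v$ disagrees with all its neighbors'' has only two satisfying assignments, and it takes over the role of the Bansal-Khot test. Braun, Pokutta and Roy~\cite{BPR} had earlier removed the intermediate Sherali-Adams reduction from the proof in~\cite{BFPS}, but they still start from unique games and use that test.

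Planting an instance at random and taking a union bound over the inequalities is the strategy of~\cite{CLRS}. Kothari, Meka and Raghavendra~\cite{KMR} improved the resulting bounds to $2^{N^\delta}$ through a two-sided decomposition of rectangles for the inner product gadget. Combined with~\cite{BFPS}, their theorem already gives the size bound that we obtain (see also~\cite{EFRW}), so our contribution is the proof and not the bound. Lemma~\ref{lem:plant} replaces both transfer theorems. It borrows the index gadget~\cite{RM,She}, the device of fixing a maximal block of coordinates~\cite{GLMWZ,GPW}, and the idea from~\cite{KMR} that rapidly decaying Fourier coefficients are harmless to local distributions. Its moment estimate is a case of Bonami's inequality~\cite{Bon}, which we verify by counting. The saving is that we condition once, on one side only, and decompose nothing.

Among recent developments, the preprint~\cite{BI} proves exponential lower bounds for \vc{} at factors below $7/6$. Kothari and Lin~\cite{KL} prove nearly exponential bounds for semidefinite relaxations of constraint satisfaction problems. The preprint~\cite{OAI} shows that approximating \vc{} within $2-\eps$ is NP-hard. That is a statement of a different kind, since the LPs considered here may take arbitrarily long to construct.

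\subsection*{Outline}

Section~\ref{sec:prelim} recalls local distributions and graphs of large girth. Section~\ref{sec:SA} carries out the first step. Section~\ref{sec:LP} carries out the other two and completes the proof of Theorem~\ref{thm:bfps}. Section~\ref{sec:hyper} treats hypergraphs.

\section{Preliminaries}\label{sec:prelim}

We write $N[v]$ for the set consisting of $v$ and its neighbors, and $\alpha(H)$ for the independence number of $H$. For $z\in\{\pm1\}^V$ and $S\subseteq V$, let $z_S$ be the restriction of $z$ to $S$, and let $\chi_S(z):=\prod_{v\in S}z_v$. Distributions that are not specified are uniform.

\subsection{Sherali-Adams Hierarchy}

An \emph{$r$-local distribution} on $\{\pm1\}^V$ is a family of distributions $\mu_S$ on $\{\pm1\}^S$, one for each $S\subseteq V$ with $|S|\le r$, such that $\mu_S$ is the marginal of $\mu_T$ whenever $S\subseteq T$. These families are the solutions of the $r$-round Sherali-Adams relaxation. As in~\cite{LRS}, we encode such a family by its \emph{pseudo-density}
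\[
D:=\sum_{|S|\le r}\widehat D(S)\chi_S,\qquad\text{where}\quad \widehat D(S):=\E_{\mu_S}[\chi_S].
\]
We set $\widehat D(S):=0$ for $|S|>r$. All Fourier coefficients of $D$ lie in $[-1,1]$, and $\E[D]=1$. Moreover,
\begin{equation}\label{eq:local}
\E_z[D(z)g(z)]=\E_{\mu_T}[g]\qquad\text{if $g$ depends only on $z_T$ and $|T|\le r$.}
\end{equation}
Indeed, both sides are linear in $g$, and they agree on $g=\chi_S$ for every $S\subseteq T$.

\subsection{Graphs of Large Girth}

We need the classical construction of Erd\H{o}s~\cite{Erd}, with a bound on the degrees.

\begin{lemma}\label{lem:girth}
For every $\eps\in(0,1)$ there are $\Delta\in\mathbb N$ and $a\in(0,1)$ such that, for all large $m$, some $m$-vertex graph $H$ has maximum degree at most $\Delta$, girth greater than $2\lfloor a\ln m\rfloor$, and $\alpha(H)\le\eps m$.
\end{lemma}

\begin{proof}
Put $C:=(4/\eps)^2$, $\Delta:=\lceil 8C\rceil$, $a:=1/(4\ln C)$ and $L:=\lfloor a\ln m\rfloor$. Take a random graph on $2m$ vertices with edge probability $p:=C/(2m)$. A given set of $\lceil\eps m\rceil$ vertices is independent with probability at most $\exp(-p(\eps m/2)^2)=e^{-2m}$. There are at most $2^{2m}$ such sets, so with probability $1-o(1)$ none of them is independent.

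The expected number of cycles of length at most $2L$ is at most $\sum_{j\le 2L}C^j\le2\sqrt m$. By Markov's inequality, the expected number of vertices of degree above $\Delta$ is at most $m/4$. So with probability at least $1/2$ there are at most $m$ such cycles and vertices in total. Fix an outcome with both properties. Delete these vertices and one vertex from each of these cycles, and keep $m$ of the remaining vertices.
\end{proof}

\section{Sherali-Adams Integrality Gap for Graphs of Large Girth}\label{sec:SA}

In a graph $H=(V,E)$, every sign vector $z\in\{\pm1\}^V$ determines an independent set
\[
J(z):=\{v\in V\mid z_v=1\text{ and }z_u=-1\text{ for all neighbors $u$ of $v$}\}.
\]
Whether $v\in J(z)$ depends only on $z_{N[v]}$. The goal of this section is to make $J(z)$ look large to a local observer.

\begin{theorem}\label{thm:SA}
For every $\eps\in(0,1)$ there are $\Delta\in\mathbb N$ and $\kappa\in(0,1)$ such that the following holds for all large $m$, with $d:=\lfloor m^\kappa\rfloor$. There are an $m$-vertex graph $H$ of maximum degree at most $\Delta$ and a $2d$-local distribution with pseudo-density $D$ such that
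\[
\alpha(H)\le\eps m\qquad\text{and}\qquad \E_z\big[D(z)\,|J(z)|\big]\ge(\tfrac12-\eps)m.
\]
\end{theorem}

The local distributions will be signs of Gaussians, and the next lemma supplies their covariances.

\begin{lemma}\label{lem:psd}
Let $r,L$ be positive integers and let $\gamma\in(0,1)$ satisfy $r^5L^2(1-\gamma)^L\le\gamma$. For a graph of girth greater than $2L$, define
\[
K(u,v):=\begin{cases}(-1)^\ell(1-\gamma)^\ell&\text{if $u$ and $v$ are at distance $\ell\le L$,}\\0&\text{otherwise.}\end{cases}
\]
Then every principal submatrix of $K+\gamma\,\Id$ of order at most $r$ is positive semidefinite.
\end{lemma}

\begin{proof}
Call a path \emph{short} if its length is at most $L$, length $0$ included. By the girth assumption, a short path is determined by its ends. Fix a set $S$ of at most $r$ vertices, and let $F$ be the union of the short paths with both ends in $S$. Then $F$ has at most $r^2L$ vertices, and hence at most $r^4L^2$ paths of length $L$.

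Delete each edge of $F$ independently with probability $\gamma$. For $u,v\in S$, set $M(u,v):=(-1)^\ell$ if $u$ and $v$ are joined by a surviving short path, of length $\ell$, and set $M(u,v):=0$ otherwise. Then $\E[M]$ is exactly the principal submatrix $K_S$.

Suppose that no path of length $L$ survives. Then the surviving graph is a forest in which all paths are short. Let $\sigma$ be a proper $\pm1$-coloring of this forest. We have $M(u,v)=\sigma_u\sigma_v$ if $u$ and $v$ lie in the same tree, and $M(u,v)=0$ otherwise. Thus $M\succeq0$.

The opposite event has probability at most $r^4L^2(1-\gamma)^L$. On it we still have $M\succeq-r\,\Id$, because the entries of $M$ have absolute value at most $1$. Averaging gives $K_S\succeq-r^5L^2(1-\gamma)^L\,\Id\succeq-\gamma\,\Id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SA}]
Take $\Delta$, $a$ and $H$ from Lemma~\ref{lem:girth}. Put $\gamma:=(\eps/\Delta)^2$, $\kappa:=a\gamma/6$ and $L:=\lfloor a\ln m\rfloor$. Since $(1-\gamma)^L=O(m^{-6\kappa})$, Lemma~\ref{lem:psd} applies with $r=2d$ when $m$ is large.

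For $|S|\le2d$, let $\mu_S$ be the distribution of the signs of a centered Gaussian vector with covariance matrix $K_S+\gamma\,\Id$. A subvector of a Gaussian vector is Gaussian with the corresponding covariance submatrix, so this is a $2d$-local distribution.

Two centered jointly Gaussian variables with correlation $\varrho$ have the same sign with probability $\arccos(-\varrho)/\pi$. For an edge $uv$ this gives
\[
\Prob[z_u=z_v]=\frac1\pi\arccos\frac{1-\gamma}{1+\gamma}=\frac2\pi\arctan\sqrt\gamma\le\sqrt\gamma=\frac\eps\Delta.
\]
For large $m$ we have $|N[v]|\le\Delta+1\le2d$. Under $\mu_{N[v]}$, the event $z_v=1$ has probability $1/2$, and some neighbor agrees with $v$ with probability at most $\eps$. So $v\in J(z)$ with probability at least $1/2-\eps$. Now sum over $v$ and use~\eqref{eq:local}.
\end{proof}

\section{LP-hardness of Vertex Cover and Independent Set}\label{sec:LP}

\subsection{Planting a pseudo-density}

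Throughout this subsection, $V$ is a set of $m\ge256$ elements, $1\le d\le m/2$, and $D$ is the pseudo-density of a $2d$-local distribution on $\{\pm1\}^V$. Put $n:=m^7$. A \emph{table} $x\in\{\pm1\}^{V\times[n]}$ and a \emph{pointer vector} $y\in[n]^V$ select the sign vector
\[
x[y]:=(x_{v,y_v})_{v\in V}.
\]
For fixed $y$ and uniform $x$, the vector $x[y]$ is uniform.

By~\eqref{eq:local}, $D$ gives nonnegative expectation to nonnegative functions of few coordinates. The next lemma says that, once planted at a random $y$, it does almost the same for an arbitrary bounded nonnegative function.

\begin{lemma}\label{lem:plant}
For every function $h:\{\pm1\}^{V\times[n]}\to[0,1]$, all but a $2^{-d}$ fraction of the $y\in[n]^V$ satisfy
\begin{equation}\label{eq:good}
\E_x\big[h(x)D(x[y])\big]\ge-2^{-d}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the set $Y$ of vectors violating~\eqref{eq:good} has size at least $2^{-d}n^m$. We will find a nonempty subset of $Y$ on which~\eqref{eq:good} holds on average, which is a contradiction.

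\medskip\noindent\emph{Choosing the subset.}
Let $B\subseteq V$ be inclusion-maximal such that $\Prob_{y\in Y}[y_B=\beta]\ge n^{-|B|/2}$ for some $\beta\in[n]^B$. The empty set qualifies, so $B$ exists. Put $Y':=\{y\in Y\mid y_B=\beta\}$. From
\[
n^{m-|B|}\ge|Y'|\ge n^{-|B|/2}\,2^{-d}n^m
\]
and $n\ge4$ we get $|B|\le d$. By the maximality of $B$,
\begin{equation}\label{eq:spread}
\Prob_{y\in Y'}[y_T=\beta']\le n^{-|T|/2}\qquad\text{for all }T\subseteq V\setminus B\text{ and }\beta'\in[n]^T.
\end{equation}
From now on $S$ ranges over the subsets of $V\setminus B$. Define
\[
\varphi_S(x):=\E_{y\in Y'}\big[\chi_S(x[y])\big].
\]
These functions are small, as we prove right after the lemma.

\begin{claim}\label{cl:moment}
$\|\varphi_S\|_{2d}:=\big(\E_x[\varphi_S(x)^{2d}]\big)^{1/2d}\le(4m)^{-|S|}$.
\end{claim}

Let $W_1:=\sum_{1\le|S|\le d}|\varphi_S|$ and $W_2:=\sum_{|S|>d}|\varphi_S|$. There are at most $m^j$ sets of size $j$, so the claim and the triangle inequality give
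\begin{equation}\label{eq:W}
\|W_1\|_{2d}\le\sum_{j\ge1}4^{-j}=\frac13,\qquad \E[W_2]\le\sum_{j>d}4^{-j}=\frac{4^{-d}}3.
\end{equation}

\noindent\emph{Averaging $D$ over the subset.}
Group the Fourier expansion of $D$ as
\[
D(z)=\sum_{S}D_S(z_B)\chi_S(z),\qquad D_S(w):=\sum_{T\subseteq B}\widehat D(S\cup T)\chi_T(w).
\]
Then $|D_S(w)|\le2^{|B|}\le2^d$ for all $S$ and $w$. If $|S|\le d$, the function $\mathbf 1[z_B=w]\,(1\pm\chi_S(z))$ is nonnegative and depends on at most $2d$ coordinates. Its inner product with $D$ equals $2^{-|B|}(D_\emptyset(w)\pm D_S(w))$ and is nonnegative by~\eqref{eq:local}. Therefore
\[
|D_S(w)|\le D_\emptyset(w)\qquad\text{whenever }|S|\le d.
\]
Now fix $x$. The restriction $w:=x[y]_B$ is the same for all $y\in Y'$. Using $0\le D_\emptyset(w)\le2^d$ and $1-t\ge-t^{2d}$ for $t\ge0$, we obtain
\begin{align*}
\E_{y\in Y'}\big[D(x[y])\big]=\sum_SD_S(w)\varphi_S(x)
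&\ge D_\emptyset(w)\big(1-W_1(x)\big)-2^dW_2(x)\\
&\ge-2^d\big(W_1(x)^{2d}+W_2(x)\big).
\end{align*}
The last expression is nonpositive, so it remains a lower bound after the left side is multiplied by $h(x)\in[0,1]$. Averaging over $x$ and applying~\eqref{eq:W} gives
\[
\E_{y\in Y'}\E_x\big[h(x)D(x[y])\big]\ge-2^d\Big(9^{-d}+\frac{4^{-d}}3\Big)\ge-2^{-d}.
\]
But every $y\in Y'$ violates~\eqref{eq:good}, a contradiction.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:moment}]
Draw $y^1,\dots,y^{2d}$ independently from $Y'$. Expanding the power and averaging over $x$ shows that $\E[\varphi_S^{2d}]$ is the probability that, for each $v\in S$, the entries $y^1_v,\dots,y^{2d}_v$ can be split into pairs of equal entries. There are at most $(2d)^{d|S|}$ ways to choose a pairing of $[2d]$ for each $v\in S$.

Fix one choice. Let $T_j$ be the set of $v\in S$ whose pairing matches $j$ with a smaller index, so that $\sum_j|T_j|=d|S|$. Reveal the vectors in order. For all pairs to be equal, $y^j$ must take on $T_j$ a value dictated by the earlier vectors. By~\eqref{eq:spread} this has conditional probability at most $n^{-|T_j|/2}$. Hence
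\[
\E[\varphi_S^{2d}]\le\big(2d/\sqrt n\big)^{d|S|}.
\]
Finally, $2d/\sqrt n\le m^{-5/2}\le(4m)^{-2}$, because $m\ge256$.
\end{proof}

\subsection{Hardness for vertex cover and independent set}

Fix $\eps\in(0,1)$, let $m$ be large, and take $H=(V,E)$, $d$ and $D$ from Theorem~\ref{thm:SA}. As before, $n=m^7$.

\begin{definition}[Host graph]\label{def:host}
For $v\in V$ and $y\in[n]^V$, let $v^y$ denote the pair $(v,y_{N[v]})$. Let $H_y$ be the copy of $H$ with vertices $v^y$ for $v\in V$ and edges $u^yv^y$ for $uv\in E$. The \emph{host graph} $G$ is the union of all the $H_y$. We write $c_y$ for the indicator vector of $V(H_y)$.
\end{definition}

The graph $G$ has at most $mn^{\Delta+1}=m^{7\Delta+8}$ vertices. For a table $x$, put
\[
I_x:=\{v^y\mid y\in[n]^V,\ v\in J(x[y])\}.
\]
Whether $v\in J(x[y])$ depends on $y$ only through $y_{N[v]}$. So $I_x$ meets each $H_y$ precisely in the copy of $J(x[y])$. It follows that $I_x$ is independent in $G$ and that its $c_y$-weight is $|J(x[y])|$.

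\begin{lemma}\label{lem:LP}
For every LP relaxation of \is{} on $G$ of size $R\le\eps2^d$, there is a $y$ with
\[
\LP(c_y)\ge\E_z\big[D(z)\,|J(z)|\big]-\eps m.
\]
\end{lemma}

\begin{proof}
Let $h_t(x):=A_t\xi^{I_x}-b_t\ge0$ be the slack of $I_x$ in the $t$-th inequality. Rescale the inequalities so that each $h_t$ either has maximum $1$ or vanishes identically. Since $R2^{-d}<1$, Lemma~\ref{lem:plant} provides one $y$ for which~\eqref{eq:good} holds for all of $h_1,\dots,h_R$.

Let $\tau:=\LP(c_y)$. By~\eqref{eq:local} we have $\E[D\,|J|]\le m$, so we may assume that $\tau\le m$. By LP duality there are $\lambda_t\ge0$ such that $\tau-f_{c_y}(\xi)=\sum_t\lambda_t(A_t\xi-b_t)$ for all $\xi$. At the points $\xi^{I_x}$ this reads
\[
\tau-|J(x[y])|=\sum_t\lambda_th_t(x)\qquad\text{for all }x.
\]
Drop the terms with $h_t\equiv0$. For each other term, evaluating at a maximizer of $h_t$ shows that $\lambda_t\le\tau\le m$. Now multiply the identity by $D(x[y])$ and average over $x$:
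\[
\tau-\E\big[D\,|J|\big]=\sum_t\lambda_t\E_x\big[h_t(x)D(x[y])\big]\ge-Rm2^{-d}\ge-\eps m.\qedhere
\]
\end{proof}

\begin{maintheorem}\label{thm:main}
For every $\eta\in(0,1]$ there is a $\delta>0$ such that, for all large $N$, some $N$-vertex graph has the following property. Every LP relaxation of size at most $2^{N^\delta}$ has integrality gap at least $2-\eta$ for \vc{} and at least $1/\eta$ for \is, even if only $0/1$ costs are considered.
\end{maintheorem}

\begin{proof}
Put $\eps:=\eta/10$ and take $\Delta$ and $\kappa$ from Theorem~\ref{thm:SA}. Let $m:=\lfloor N^{1/(7\Delta+8)}\rfloor$ and $\delta:=\kappa/(8\Delta+8)$. Then $2^{N^\delta}\le\eps2^d$ for large $N$. Add isolated vertices to the host graph until it has exactly $N$ vertices. This does not affect the proof of Lemma~\ref{lem:LP}.

Consider a relaxation of \is{} of size at most $2^{N^\delta}$. By Lemma~\ref{lem:LP} and Theorem~\ref{thm:SA}, some $y$ satisfies
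\[
\LP(c_y)\ge(\tfrac12-2\eps)m,\qquad\text{whereas}\qquad\OPT(c_y)\le\alpha(H)\le\eps m.
\]
The gap is therefore at least $1/(2\eps)-2\ge1/\eta$.

A relaxation of \vc{} becomes a relaxation of \is{} of the same size if we represent each independent set by the point of its complement and replace $f_c$ by $\sum_vc_v-f_c$. For $c=c_y$, this replaces the LP value and the optimum by their differences from $m$. So in the original relaxation some $y$ satisfies
\[
\LP(c_y)\le(\tfrac12+2\eps)m\qquad\text{and}\qquad\OPT(c_y)\ge(1-\eps)m.
\]
The gap is at least $(1-\eps)/(\frac12+2\eps)\ge2-10\eps=2-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bfps}]
For $j=1,2,\dots$, apply Main Theorem~\ref{thm:main} with $\eta=1/j$ and with $N=N_j>N_{j-1}$ so large that $2^{N^\delta}\ge N^{\log N}$. On the $j$-th graph, all relaxations of size at most $N^{\log N}$ have gap at least $2-1/j$ for \vc{} and at least $j$ for \is. Every size bound of the form $N^{o(\log N/\log\log N)}$ is eventually below $N^{\log N}$.
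\end{proof}

\section{LP Hardness for Vertex Cover in Uniform Hypergraphs}\label{sec:hyper}

The hypergraph version of Theorem~\ref{thm:bfps} is obtained in~\cite{BFPS} from a second long code reduction. Here it suffices to replace signs by roots of unity in Section~\ref{sec:SA}. A vertex set of a hypergraph is \emph{independent} if it contains no hyperedge, that is, if its complement is a vertex cover.

\begin{theorem}\label{thm:hyper}
For every integer $q\ge2$ and every $\eta>0$ there is a $\delta>0$ such that, for all large $N$, there is a $q$-uniform hypergraph with $N$ vertices on which every LP relaxation of \vc{} of size at most $2^{N^\delta}$ has integrality gap at least $q-\eta$.
\end{theorem}

\begin{proof}
Fix a small $\eps>0$.

\medskip\noindent\emph{The base hypergraph} (compare~\cite{EH}).
Run the proof of Lemma~\ref{lem:girth} with $C:=(2q/\eps)^q$, choosing each $q$-set as a hyperedge with probability $p:=C/(2m)^{q-1}$. A set of $\lceil\eps m\rceil$ vertices is independent with probability at most $\exp(-p(\eps m/q)^q)=e^{-2m}$. Expected degrees are at most $C$. The expected number of cycles of length $2j$ in the vertex-hyperedge incidence graph is at most $(2m)^j((2m)^{q-2}p)^j=C^j$. After the same deletions we have a hypergraph $H=(V,E)$ with $m$ vertices, degrees at most $\Delta$ and $\alpha(H)\le\eps m$, whose incidence graph has girth greater than $2L$, where $L=\lfloor a\ln m\rfloor$.

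Let $N[v]$ consist of $v$ and the vertices that share a hyperedge with $v$, so that $|N[v]|\le q\Delta+1$. Let $J(z)$ be the set of $v$ such that $z_v=1$ and every hyperedge through $v$ contains some $u$ with $z_u=-1$. As before, $J(z)$ is independent, and whether $v\in J(z)$ depends only on $z_{N[v]}$.

\medskip\noindent\emph{The local distribution.}
Put $\omega:=\exp(2\pi i/q)$, $\gamma:=(\eps/(8q\Delta))^3$ and $d:=\lfloor m^{a\gamma/6}\rfloor$. List the vertices of each hyperedge $e$ as $v_0,\dots,v_{q-1}$. In the incidence graph, give the step from $v_j$ to $e$ the weight $\omega^j$, and the reverse step the weight $\omega^{-j}$. Apply Lemma~\ref{lem:psd} to this graph with $r=2d$, replacing $(-1)^\ell$ in both $K$ and $M$ by the product of the weights along the short path from $u$ to $v$. The matrices are now Hermitian. The proof remains valid, because within a tree this product equals $\sigma_u\overline{\sigma_v}$, where $\sigma_u$ is the product along the path from $u$ to a fixed root.

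For $S\subseteq V$ with $|S|\le2d$, let $(g_v)_{v\in S}$ be a circularly symmetric complex Gaussian vector with $\E[g_u\overline{g_v}]=(K+\gamma\,\Id)(u,v)$. Set $z_v:=-1$ if $g_v$ lies in the sector $0\le\arg g_v<2\pi/q$, and $z_v:=1$ otherwise. This defines a $2d$-local distribution with $\Prob[z_v=1]=1-1/q$.

Within a hyperedge we have
\[
\E\big[|g_{v_j}-\omega^jg_{v_0}|^2\big]\le2(1+\gamma)-2(1-\gamma)^2\le6\gamma.
\]
Let $s:=\gamma^{1/3}$. By Markov's inequality, all $q$ of these differences have modulus at most $s$, except with probability $6qs$. Also, $g_{v_0}$ is at distance more than $s$ from each of the $q$ lines $\omega^j\R$, except with probability $2qs$, since its component orthogonal to a line has density less than $1$. Exactly one of the points $\omega^jg_{v_0}$ lies in the sector. When both events hold, the corresponding $g_{v_j}$ lies in the sector too. So a hyperedge has no vertex with sign $-1$ with probability at most $8qs=\eps/\Delta$. By~\eqref{eq:local}, the pseudo-density satisfies $\E[D\,|J|]\ge(1-1/q-\eps)m$.

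\medskip\noindent\emph{The host hypergraph.}
Let $G$ be the union of the copies $H_y$, which now have hyperedges $\{v^y\mid v\in e\}$ for $e\in E$. It has at most $m^{7q\Delta+8}$ vertices. The sets $I_x$ are again independent, and the proof of Lemma~\ref{lem:LP} applies without change. After complementing, every relaxation of \vc{} of size at most $\eps2^d$ has a $y$ with
\[
\LP(c_y)\le(1/q+2\eps)m\qquad\text{and}\qquad\OPT(c_y)\ge(1-\eps)m.
\]
Take $\eps$ so small that $(1-\eps)/(1/q+2\eps)\ge q-\eta$. Then choose $m$ and $\delta$ and add isolated vertices as in Main Theorem~\ref{thm:main}, with $q\Delta$ in place of $\Delta$.
\end{proof}

\section{Discussion of related problems}

Lemma~\ref{lem:plant} does not mention graphs, so it is available for any Sherali-Adams gap with Boolean variables. The structure of \vc{} enters only through the rule $J$ and through the fact that this rule reads a bounded number of signs per vertex.

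Our local distributions are not required to satisfy any global semidefinite constraint. The argument therefore concerns LPs only, and it does not cover the separate result of~\cite{BFPS} on semidefinite relaxations of \is. We have also made no attempt to optimize $\delta$, which in our proof tends to $0$ with $\eta$.

\begin{thebibliography}{99}\small

\bibitem{ABLT} S.~Arora, B.~Bollob\'as, L.~Lov\'asz, and I.~Tourlakis. Proving integrality gaps without knowing the linear program. \emph{Theory Comput.}, 2:19--51, 2006.

\bibitem{BK} N.~Bansal and S.~Khot. Optimal long code test with one free bit. In \emph{Proc.\ FOCS 2009}, pages 453--462.

\bibitem{BFPS} A.~Bazzi, S.~Fiorini, S.~Pokutta, and O.~Svensson. No small linear program approximates vertex cover within a factor $2-\eps$. \emph{Math.\ Oper.\ Res.}, 44(1):147--172, 2019. Theorem numbers refer to arXiv:1503.00753.

\bibitem{Bon} A.~Bonami. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Ann.\ Inst.\ Fourier}, 20(2):335--402, 1970.

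\bibitem{BPR} G.~Braun, S.~Pokutta, and A.~Roy. Strong reductions for extended formulations. arXiv:1512.04932, 2015.

\bibitem{BPZ} G.~Braun, S.~Pokutta, and D.~Zink. Inapproximability of combinatorial problems via small LPs and SDPs. In \emph{Proc.\ STOC 2015}, pages 107--116.

\bibitem{CLRS} S.~O. Chan, J.~R. Lee, P.~Raghavendra, and D.~Steurer. Approximate constraint satisfaction requires large LP relaxations. In \emph{Proc.\ FOCS 2013}, pages 350--359.

\bibitem{CMM} M.~Charikar, K.~Makarychev, and Y.~Makarychev. Integrality gaps for Sherali-Adams relaxations. In \emph{Proc.\ STOC 2009}, pages 283--292.

\bibitem{VK} W.~F. de~la Vega and C.~Kenyon-Mathieu. Linear programming relaxations of Maxcut. In \emph{Proc.\ SODA 2007}, pages 53--61.

\bibitem{EFRW} F.~Eisenbrand, S.~Fiorini, L.~Rohwedder, and J.~Wei. Polyhedral extended formulations that approximate the Gomory closure for packing problems. arXiv:2607.09222, 2026.

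\bibitem{Erd} P.~Erd\H{o}s. Graph theory and probability. \emph{Canad.\ J.\ Math.}, 11:34--38, 1959.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal. On chromatic number of graphs and set-systems. \emph{Acta Math.\ Acad.\ Sci.\ Hungar.}, 17:61--99, 1966.

\bibitem{BI} \emph{Exponential lower bounds for linear and semidefinite formulations and their approximations via bounded independence}. Preprint, arXiv:2612.35578, 2026.

\bibitem{FGLSS} U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra, and M.~Szegedy. Interactive proofs and the hardness of approximating cliques. \emph{J.\ ACM}, 43:268--292, 1996.

\bibitem{GLMWZ} M.~G\"o\"os, S.~Lovett, R.~Meka, T.~Watson, and D.~Zuckerman. Rectangles are nonnegative juntas. \emph{SIAM J.\ Comput.}, 45(5):1835--1869, 2016.

\bibitem{GPW} M.~G\"o\"os, T.~Pitassi, and T.~Watson. Query-to-communication lifting for BPP. In \emph{Proc.\ FOCS 2017}. arXiv:1703.07666.

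\bibitem{KL} P.~K. Kothari and A.~D. Lin. Exponential lower bounds on semidefinite programming relaxations for CSPs. arXiv:2612.02300, 2026.

\bibitem{KMR} P.~K. Kothari, R.~Meka, and P.~Raghavendra. Approximating rectangles by juntas and weakly-exponential lower bounds for LP relaxations of CSPs. In \emph{Proc.\ STOC 2017}. arXiv:1610.02704.

\bibitem{LRS} J.~R. Lee, P.~Raghavendra, and D.~Steurer. Lower bounds on the size of semidefinite programming relaxations. In \emph{Proc.\ STOC 2015}. arXiv:1411.6317.

\bibitem{MOO} E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. In \emph{Proc.\ FOCS 2005}, pages 21--30.

\bibitem{OAI} OpenAI. The factor-two hardness threshold for vertex cover. Preprint, github.com/openai/math, 2026.

\bibitem{RM} R.~Raz and P.~McKenzie. Separation of the monotone NC hierarchy. \emph{Combinatorica}, 19(3):403--435, 1999.

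\bibitem{She} A.~A. Sherstov. The pattern matrix method. \emph{SIAM J.\ Comput.}, 40(6):1969--2000, 2011.

\bibitem{Yan} M.~Yannakakis. Expressing combinatorial optimization problems by linear programs. \emph{J.\ Comput.\ System Sci.}, 43(3):441--466, 1991.

\end{thebibliography}

\end{document}
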